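\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
}
{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
}
{\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
}

\newcommand{\0}{\hat{0}}
\newcommand{\1}{\hat{1}}
\newcommand{\co}{\lessdot}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}

\title{Left Modularity and the Number of Chains in a Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice with $n$ elements can have M\"obius function as large as
$n^{2-\varepsilon}$, and an old problem of Lov\'asz and Stanley asks how much
larger it can be. We give a polynomial upper bound for left modular lattices,
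graded or not: an interpolating EL-labelling has at most $n^4$ falling chains.
We then consider graded lattices of rank $d$ with no three-element interval,
and show that the number of all maximal chains is at most $(d-1)!$ times the
product of two middle rank sizes. This is sharp up to a factor of $2^{d-1}$,
and it applies to the flags of every convex polytope. Posets behave
differently: for supersolvable posets, the largest M\"obius function is
$n^{(1+o(1))\log_2 n}$. As an application of our method, we prove that the
number of bases of a simple matroid is bounded by a fixed power of its number
of flats. The problem for arbitrary lattices remains open.
\end{abstract}

\maketitle

\section{Introduction}

A maximal chain of an edge-labelled poset is called \emph{falling} if its
labels strictly decrease from bottom to top. Our aim is to bound the number of
falling chains of a lattice, and where possible the number of all its maximal
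chains, by a fixed power of the number of its elements. Falling chains give the
M\"obius function of a supersolvable lattice in the work of R. Stanley
\cite{St}. A. Bj\"orner \cite{Bj} introduced EL-labellings, and he and M. Wachs
\cite{BW} showed that the falling chains of an EL-labelling determine the
homotopy type of the poset, whether or not it is graded. Left modular lattices
were introduced by A. Blass and B. Sagan \cite{BS} as an ungraded setting for
M\"obius function computations. L. S.-C. Liu \cite{L} showed that they have
EL-labellings, and P. McNamara and H. Thomas \cite{MT} characterized them by
the existence of a special kind of EL-labelling, called \emph{interpolating}.

In the exercises to Chapter 3 of \cite{ec1}, Stanley records a problem of
L. Lov\'asz: how large can $|\mu(\0,\1)|$ be in a lattice with $n$ elements?
He suggests that the example below, which gives $n^{2-\varepsilon}$, may be
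best possible. For bounded posets the answer is exponential in $n$ and was
found by G. Ziegler \cite{Zi}; see also \cite{Ko}. For lattices, Ziegler gave a
subexponential bound, and the inclusion-exclusion formulas of \cite{GMPST} give
$n^{O(\log^2 n)}$. We have not found a polynomial bound in the literature.

Our poset terminology follows \cite{ec1}. All posets are finite, with distinct
least and greatest elements $\0$ and $\1$. The \emph{length} of a poset is the
length of its longest chain. Fix a field, and let $\beta_d(L)$ be the dimension
of the reduced homology, in degree $d-2$, of the order complex of
$L\setminus\{\0,\1\}$. Thus $\mu(\0,\1)=\sum_d(-1)^d\beta_d(L)$. If $L$ has an
EL-labelling, then $\beta_d(L)$ is the number of falling chains of length $d$
\cite[Thm. 5.9]{BW}.

\begin{example}\label{eg:subspaces}
Let $L$ be the lattice of subspaces of $\mathbb{F}_q^d$, with $d\geq2$ fixed
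and $q$ large. This lattice is supersolvable, and its number $n$ of elements
has order $q^{\lfloor d^2/4\rfloor}$. Both $|\mu(\0,\1)|$ and the number of
maximal chains have order $q^{d(d-1)/2}$, that is, order
$n^{2-1/\lceil d/2\rceil}$.
\end{example}

An element $x$ of a lattice $L$ is \emph{left modular} if
\begin{equation}\label{eq:lm}
u\vee(x\wedge v)=(u\vee x)\wedge v \qquad\mbox{whenever } u\leq v,
\end{equation}
and $L$ is \emph{left modular} if it has a maximal chain of such elements. We
will need less than this.

\begin{definition}
A lattice \emph{splits} if each of its intervals $I$ with more than two
elements contains an element, other than an endpoint, that is left modular
in $I$.
\end{definition}

\begin{example}
Intervals of left modular lattices are left modular \cite[Lemma 2.5]{MT}, so
left modular lattices split. These include supersolvable lattices, Tamari
lattices and the lattices of non-straddling partitions of \cite{MT}. The
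comodernistic lattices of J. Schweig and R. Woodroofe \cite{SW}, in which every
interval has a left modular coatom, also split. These include the subgroup
lattices of solvable groups.
\end{example}

A \emph{complementary pair} in $L$ is an ordered pair $(p,p')$ with
$p\wedge p'=\0$ and $p\vee p'=\1$. We write $c(L)$ for the number of such
pairs, and $c(y,z)$ for the number in the interval $[y,z]$. Our first main
result is the following.

\begin{theorem}\label{thm:falling}
Let $L$ be a lattice with $n$ elements that splits. Then
\[
\sum_d 4^d\,\beta_d(L)\leq c(L)^2 .
\]
In particular, $|\mu(\0,\1)|\leq n^4/4$, and an interpolating EL-labelling of a
lattice with $n$ elements has at most $n^4/4$ falling chains.
\end{theorem}

Equality holds in the displayed inequality for Boolean lattices. The factor
$4^d$ is in the spirit of R. Meshulam's theorem \cite{Me} that a lattice with
$\beta_d(L)\neq0$ has at least $2^d$ elements.

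One cannot replace falling chains by all maximal chains here. Indeed, if we
stack $k$ copies of the lattice of length 2 with $q$ atoms, identifying the top
of each with the bottom of the next, we get a supersolvable lattice with about
$kq$ elements and $q^k$ maximal chains. This lattice has many three-element
intervals. Our second main result shows that they are the only obstruction in
the graded case. By \cite{Bj2}, having no three-element interval is equivalent
to being relatively complemented.

For a lattice of length $d$, let $W_i$ be the number of elements that occur as
$x_i$ in some chain $\0=x_0\co x_1\co\cdots\co x_d=\1$. In a graded lattice,
this is the number of elements of rank $i$.

\begin{theorem}\label{thm:chains}
Let $L$ be a lattice of length $d$ with no three-element interval. Then the
number of chains of length $d$ in $L$ is at most
\[
(d-1)!\;W_{\lfloor (d-1)/2\rfloor}\,W_{\lceil (d-1)/2\rceil}.
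\]
\end{theorem}

Thus a graded lattice of this kind with $n$ elements has at most $(d-1)!\,n^2$
maximal chains. By Example \ref{eg:subspaces}, no exponent smaller than 2 works
for all $d$. Every chain lies in a maximal one, so we also get
$\sum_i\beta_i(L)\leq 2^{d-1}(d-1)!\,n^2$, with no shellability assumption. For
$d=3$, the theorem is a version of the familiar count of edges in a bipartite
graph without 4-cycles \cite{KST}.

\begin{example}
For $m\geq d$, take the subsets of $[m]$ of size less than $d$ and adjoin a top
element. There are $m(m-1)\cdots(m-d+2)$ maximal chains. As $m\to\infty$, the
ratio of the bound in Theorem \ref{thm:chains} to this number tends to
$\binom{d-1}{\lfloor(d-1)/2\rfloor}$. So, for every $d$, the theorem is sharp
up to a factor of $2^{d-1}$.
\end{example}

Theorem \ref{thm:chains} applies to all geometric lattices and all Eulerian
lattices. The face lattice of a $d$-polytope has length $d+1$, so we obtain the
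following bound in terms of the face numbers $f_i$.

\begin{corollary}
A convex polytope of dimension $d$ has at most
$d!\,f_{\lfloor d/2\rfloor-1}\,f_{\lceil d/2\rceil-1}$ complete flags of faces.
\end{corollary}

We know of no earlier bound on the number of flags by a power of the number of
faces in which the exponent is independent of the dimension.

These results fall short of a solution to the problem of Lov\'asz and Stanley.
We give no bound for arbitrary lattices, and for left modular lattices the best
exponent is only placed between 2 and 4.

Theorems \ref{thm:falling} and \ref{thm:chains} are proved in Sections 2 and 3.
Since the characterization in \cite{MT} holds for bounded posets, one might
expect the same of Theorem \ref{thm:falling}. In Section 4 we show that this is
false, and we find the correct rate of growth in the graded case. In Section 5
we apply the method of Section 3 to the bases of a matroid.

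\section{Proof of Theorem \ref{thm:falling}}

Until the proof of the theorem itself, $L$ is any lattice and $x$ is a left
modular element with $\0<x<\1$. The homology of $L$ decomposes as a sum over
the complements $y$ of $x$, and we will show that the complementary pairs of
$L$ satisfy a matching inequality. From a complementary pair in $[\0,y]$ and
one in $[y,\1]$, we build two complementary pairs in $L$. Neither need
determine $y$, but the two together do.

Let $y$ be a complement of $x$. For $u\leq y\leq v$, we use \eqref{eq:lm} to
define
\[
\br{u,v}=u\vee(x\wedge v)=(u\vee x)\wedge v .
\]

\begin{lemma}\label{lem:coords}
We have $(u\vee x)\wedge y=u$ and $(v\wedge x)\vee y=v$. Furthermore,
\[
\br{u,v}\vee x=u\vee x,\quad \br{u,v}\wedge x=v\wedge x,\quad
\br{u,v}\wedge y=u,\quad \br{u,v}\vee y=v .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lm}, $(u\vee x)\wedge y=u\vee(x\wedge y)=u$ and
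$y\vee(x\wedge v)=(y\vee x)\wedge v=v$. The two joins in the display are now
computed from the first expression for $\br{u,v}$, and the two meets from the
second.
\end{proof}

\begin{lemma}\label{lem:four}
Let $(u,u')$ be a complementary pair in $[\0,y]$ and let $(v,v')$ be a
complementary pair in $[y,\1]$. Then
\begin{equation}\label{eq:twopairs}
\bigl(\br{u,v},\br{u',v'}\bigr)\quad\mbox{and}\quad
\bigl(\br{u,v'},\br{u',v}\bigr)
\end{equation}
are complementary pairs in $L$, and
\[
y=\bigl(\br{u,v}\wedge\br{u,v'}\bigr)\vee\bigl(\br{u',v'}\wedge\br{u',v}\bigr).
\]
\end{lemma}

\begin{proof}
The meet $\br{u,v}\wedge\br{u',v'}$ lies below $v\wedge v'=y$. It therefore
equals its own meet with $y$, which is $u\wedge u'=\0$ by Lemma
\ref{lem:coords}. Dually, the join lies above $u\vee u'=y$ and equals
$v\vee v'=\1$. Exchanging $v$ and $v'$ deals with the second pair. Finally,
\[
\br{u,v}\wedge\br{u,v'}=(u\vee x)\wedge v\wedge v'=(u\vee x)\wedge y=u,
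\]
and in the same way $\br{u',v'}\wedge\br{u',v}=u'$. The join of these is $y$.
\end{proof}

The next inequality is the heart of the proof.

\begin{proposition}\label{prop:squares}
With the sum running over all complements $y$ of $x$,
\[
\sum_y c(\0,y)^2\,c(y,\1)^2\leq c(L)^2 .
\]
\end{proposition}

\begin{proof}
Define the \emph{type} of a pair $(p,p')$ to be the quadruple
$(p\vee x,\,p'\vee x,\,p\wedge x,\,p'\wedge x)$. For $t\in L^4$, let $N(t)$ be
the number of complementary pairs of type $t$ in $L$, and let $\bar t$ be
obtained from $t$ by exchanging its last two entries. Then
$\sum_tN(t)=\sum_tN(\bar t)=c(L)$.

For each complement $y$, let $T_y$ be the set of all quadruples
\[
t=(u\vee x,\;u'\vee x,\;v\wedge x,\;v'\wedge x)
\]
with $u,u',v,v'$ as in Lemma \ref{lem:four}. By Lemma \ref{lem:coords}, $y$ and
$t$ determine $u,u',v,v'$. Hence $|T_y|=c(\0,y)\,c(y,\1)$. The same lemma shows
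that the two pairs in \eqref{eq:twopairs} have types $t$ and $\bar t$.

Let $m(t)$ be the number of complements $y$ with $t\in T_y$. Each such $y$
yields a complementary pair of type $t$ and one of type $\bar t$, and these
pairs determine $y$ by Lemma \ref{lem:four}. Therefore
\[
\sqrt{m(t)}\leq\sqrt{N(t)N(\bar t)}\leq\tfrac12\bigl(N(t)+N(\bar t)\bigr).
\]
The number of $y$ for which $T_y$ contains both $t$ and $t'$ is at most
$\min\{m(t),m(t')\}$, and so at most $\sqrt{m(t)m(t')}$. Summing over $t$ and
$t'$ gives
\[
\sum_y|T_y|^2\leq\Bigl(\sum_t\sqrt{m(t)}\Bigr)^2\leq c(L)^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:falling}.]
Write $B(L)=\sum_d4^d\beta_d(L)$. We prove $B(L)\leq c(L)^2$ by induction on
$|L|$. If $|L|=2$, the only nonzero Betti number is $\beta_1(L)=1$, and
$c(L)=2$. Otherwise, $L$ has a left modular element $x$ with $\0<x<\1$. Its
complements form an antichain: if $y\leq y'$ are both complements, then
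$y'=(y\vee x)\wedge y'=y\vee(x\wedge y')=y$.

We now use the homotopy complementation formula of Bj\"orner and J. Walker
\cite{BWa}. It says that, when the complements of $x$ form an antichain, the
order complex of $L\setminus\{\0,\1\}$ is homotopy equivalent to the wedge,
over all complements $y$, of the suspension of the join of the order complexes
of the open intervals $(\0,y)$ and $(y,\1)$. An empty wedge is a point. Hence
\begin{equation}\label{eq:bw}
\beta_d(L)=\sum_y\sum_{i+j=d}\beta_i([\0,y])\,\beta_j([y,\1]).
\end{equation}
Intervals of $L$ split, so induction and Proposition \ref{prop:squares} give
\[
B(L)=\sum_yB([\0,y])\,B([y,\1])\leq\sum_yc(\0,y)^2\,c(y,\1)^2\leq c(L)^2 .
\]
Since $c(L)\leq n^2$ and $\beta_d(L)=0$ for $d<1$, we get
$\sum_d\beta_d(L)\leq n^4/4$. This bounds $|\mu(\0,\1)|$. A lattice with an
interpolating EL-labelling is left modular \cite[Thm. 3]{MT}, so it also bounds
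the number of falling chains of such a labelling.
\end{proof}

\begin{remark}
The argument gives information about lattices that do not split. Let $p\geq2$,
and suppose that $\sum_d\beta_d(I)\leq c(I)^p$ for every interval $I$ of $L$
whose only left modular elements are its endpoints. Proposition
\ref{prop:squares} remains true with 2 replaced by $p$, so \eqref{eq:bw} and
induction give $\sum_d\beta_d(L)\leq c(L)^p$.
\end{remark}

\section{Proof of Theorem \ref{thm:chains}}

We will estimate the entropy of a uniformly random longest chain. The first
step is to couple a random atom and a random coatom of an interval so that they
are never comparable and yet are nearly independent. The top of the interval is
then their join, and the bottom is their meet. This bounds the entropy of each
step of the chain by a mutual information, and for a suitable choice of
intervals these bounds telescope.

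We write $H$ for entropy and $I$ for mutual information, using natural
logarithms. We need only their standard properties \cite{CT}: the chain rule,
the data processing inequality, the fact that conditioning does not increase
entropy, and the bound $H(X)\leq\log N$ when $X$ takes at most $N$ values.

In a lattice of length $r$, call a sequence of atoms $a_1,\ldots,a_r$
\emph{triangular} if $a_i\nleq a_1\vee\cdots\vee a_{i-1}$ for all $i$. Call a
sequence of coatoms $b_1,\ldots,b_r$ \emph{triangular} if
$b_j\ngeq b_{j+1}\wedge\cdots\wedge b_r$ for all $j$. The matching used in the
next proof is a lattice version of R. Brualdi's exchange theorem for bases of a
matroid \cite{Br}.

\begin{lemma}\label{lem:coupling}
In a lattice of length $r$, let $\mathbf a=(a_1,\ldots,a_r)$ and
$\mathbf b=(b_1,\ldots,b_r)$ be random triangular sequences of atoms and of
coatoms. Suppose that every $a_i$ has the same distribution $\sigma$ and that
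every $b_j$ has the same distribution $\tau$. Then there are random elements
$A$ and $B$, with distributions $\sigma$ and $\tau$, such that $A\nleq B$
always holds and $I(A;B)\leq\log r$.
\end{lemma}

\begin{proof}
First fix the two sequences. Let $S\subseteq[r]$, and let $T$ be the set of
those $j$ for which $a_i\leq b_j$ for all $i\in S$. Joining the $a_i$ with
$i\in S$ in increasing order of $i$ gives a chain of length $|S|$ starting at
$\0$. Dually, the $b_j$ with $j\in T$ give a chain of length $|T|$ ending at
$\1$. The top of the first chain lies below the bottom of the second, so
$|S|+|T|\leq r$. In other words, at least $|S|$ indices $j$ satisfy
$a_i\nleq b_j$ for some $i\in S$. By Hall's theorem, there is a permutation
$\pi$ of $[r]$ with $a_i\nleq b_{\pi(i)}$ for all $i$. Choose one such $\pi$
for each pair of sequences.

Now take $\mathbf a$ and $\mathbf b$ to be independent, let $i$ be uniform in
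$[r]$ and independent of both, and put $j=\pi(i)$. Then $j$ is also uniform and
independent of $(\mathbf a,\mathbf b)$. So $A=a_i$ and $B=b_j$ have
distributions $\sigma$ and $\tau$, and $A\nleq B$. Finally,
\[
I(A;B)\leq I\bigl((i,\mathbf a);(j,\mathbf b)\bigr)
=H(i,\mathbf a)+H(j,\mathbf b)-H(i,\mathbf a,\mathbf b)=\log r . \qedhere
\]
\end{proof}

We produce triangular sequences by changing a chain one element at a time. The
moves are invertible analogues of the operators on maximal chains in \cite{Mc}.

\begin{lemma}\label{lem:moves}
Let $K$ be a lattice of length $r$ with no three-element interval, and let $F$
be a uniformly random chain of length $r$ in $K$. Let $\sigma$ and $\tau$ be
the distributions of the atom and the coatom of $F$. Then the conclusion of
Lemma \ref{lem:coupling} holds for $\sigma$ and $\tau$.
\end{lemma}

\begin{proof}
Every interval of length 2 has at least two interior elements. For each such
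interval, choose a permutation of its interior with no fixed point. If
$F=(F_0,\ldots,F_r)$ is a chain of length $r$ and $0<k<r$, then
$[F_{k-1},F_{k+1}]$ has length 2. Let $s_kF$ be the chain obtained by applying
the chosen permutation to $F_k$. Each $s_k$ is a bijection on the set of chains
of length $r$.

Let $a_i$ be the atom of $s_1s_2\cdots s_{i-1}F$. Since this chain is uniformly
distributed, $a_i$ has distribution $\sigma$. We claim that
\begin{equation}\label{eq:triangular}
a_i\leq F_i\quad\mbox{and}\quad a_i\nleq F_{i-1}.
\end{equation}
Write the chain as $\0\co v_1\co\cdots\co v_i\co F_{i+1}\co\cdots$, so that
$v_1=a_i$ and $v_i=F_i$. For $k<i$, the move $s_k$ replaced $F_k$ by $v_k$.
These are distinct elements covered by $v_{k+1}$, so $v_k\vee F_k=v_{k+1}$. If
$v_k\leq F_{i-1}$, it follows that $v_{k+1}\leq F_{i-1}$. Since
$v_i\nleq F_{i-1}$, we conclude that $v_1\nleq F_{i-1}$, which proves
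\eqref{eq:triangular}. Hence $a_1,\ldots,a_r$ is triangular.

Dually, the coatom $b_j$ of $s_{r-1}\cdots s_{j+1}s_jF$ has distribution $\tau$
and satisfies $b_j\geq F_{j-1}$ and $b_j\ngeq F_j$. So $b_1,\ldots,b_r$ is
triangular, and Lemma \ref{lem:coupling} applies.
\end{proof}

From now on, $L$ is as in Theorem \ref{thm:chains} and $(X_0,\ldots,X_d)$ is a
uniformly random chain of length $d$ in $L$. Two such chains with the same
$i$th element can be spliced at that element, so $X_0,\ldots,X_d$ is a Markov
chain. For $a<b$, the interval $[X_a,X_b]$ has length $b-a$. Given $X_a$ and
$X_b$, the part of the chain between them is uniformly distributed among the
longest chains of this interval.

Put $U(a,b)=I(X_a;X_b)$. For $a<b$, the Markov property gives
\begin{align*}
U(a+1,b)-U(a,b)&=I(X_{a+1};X_b\mid X_a),\\
U(a,b-1)-U(a,b)&=I(X_a;X_{b-1}\mid X_b).
\end{align*}

\begin{proposition}\label{prop:steps}
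For $0\leq a<b\leq d$, we have
\begin{align}
H(X_b\mid X_{b-1})&\leq U(a+1,b)-U(a,b)+\log(b-a),\label{eq:top}\\
H(X_a\mid X_{a+1})&\leq U(a,b-1)-U(a,b)+\log(b-a).\label{eq:bottom}
\end{align}
\end{proposition}

\begin{proof}
We prove \eqref{eq:top}, of which \eqref{eq:bottom} is the dual. Given $X_a$
and $X_b$, construct $A$ and $B$ by applying Lemma \ref{lem:moves} to
$[X_a,X_b]$. Then $(X_a,A,X_b)$ is distributed as $(X_a,X_{a+1},X_b)$, and
$(X_a,B,X_b)$ is distributed as $(X_a,X_{b-1},X_b)$. Also,
$I(A;B\mid X_a,X_b)\leq\log(b-a)$.

Since $B\co X_b$ and $A\nleq B$, we have $X_b=A\vee B$. Using the Markov
property in the first equality and this identity in the second, we get
\begin{align*}
H(X_b\mid X_{b-1})&=H(X_b\mid B,X_a)=I(A;X_b\mid B,X_a)\\
&=H(A\mid B,X_a)-H(A\mid B,X_a,X_b)\\
&\leq H(A\mid X_a)-H(A\mid X_a,X_b)+\log(b-a).
\end{align*}
The difference of entropies in the last line is $I(X_{a+1};X_b\mid X_a)$.
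\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}.]
The case $d=1$ is trivial, so let $d\geq2$. Put $i=\lfloor(d-1)/2\rfloor$ and
$k=\lceil(d-1)/2\rceil$. The logarithm of the number of chains of length $d$ is
\begin{equation}\label{eq:total}
H(X_0,\ldots,X_d)=H(X_k)+\sum_{b=k+1}^{d-1}H(X_b\mid X_{b-1})
+\sum_{a=1}^{k-1}H(X_a\mid X_{a+1}),
\end{equation}
by the Markov property and because $X_0$ and $X_d$ are constant. Consider the
sequence of pairs
\[
(0,d-1),\ (1,d-1),\ (1,d-2),\ (2,d-2),\ \ldots,\ (i,i+1),
\]
in which we alternately raise the first entry and lower the second. When we
leave a pair $(a,b)$ by raising $a$, we apply \eqref{eq:top} to that pair. When
we leave it by lowering $b$, we apply \eqref{eq:bottom}.

In this way \eqref{eq:top} is used once for each of $b=d-1,\ldots,k+1$, and
\eqref{eq:bottom} once for each of $a=1,\ldots,k-1$. So the left-hand sides are
exactly the terms of the two sums in \eqref{eq:total}. On the right-hand sides,
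$b-a$ takes each of the values $d-1,\ldots,2$ once, and the terms involving $U$
telescope to
\[
U(i,i+1)-U(0,d-1)=I(X_i;X_{i+1})\leq H(X_i).
\]
Therefore \eqref{eq:total} is at most $H(X_k)+H(X_i)+\log(d-1)!$. Since $X_k$
and $X_i$ take $W_k$ and $W_i$ values, the theorem follows.
\end{proof}

\section{Left modular posets}

We now drop the assumption that our poset is a lattice. Recall that an
\emph{$S_m$ EL-labelling} of a graded poset of rank $m$ is an EL-labelling in
which the labels on each maximal chain form a permutation of $[m]$. By
\cite[Thm. 4]{MT}, a bounded graded poset has such a labelling if and only if
it is left modular, and if and only if it is supersolvable, in the senses
defined there for posets. In that case $|\mu(\0,\1)|$ is the number of falling
chains.

\begin{theorem}\label{thm:posets}
The maximum of $|\mu(\0,\1)|$ over all supersolvable posets with at most $n$
elements is $n^{(1+o(1))\log_2n}$.
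\end{theorem}

\begin{proof}
Let $P$ have at most $n$ elements and an $S_m$ EL-labelling with a falling
chain. Whenever a maximal chain has two consecutive labels in decreasing order,
we can replace those two edges by the increasing chain between their endpoints.
This exchanges the two labels. Starting from the falling chain, such exchanges
produce every permutation of $[m]$. All unrefinable chains from $\0$ to a given
element have the same set of labels, and we see that every subset of $[m]$
arises in this way. Hence $n\geq2^m$, and $P$ has at most
$n^{m-1}\leq n^{\log_2n}$ maximal chains.

For the lower bound, begin with the lattice of subsets of $[m]$. For
$2\leq k\leq m$, replace the set $D_k=\{k,k+1,\ldots,m\}$ by $2^m$ incomparable
copies. Order the resulting poset $P$ by strict inclusion of the underlying
sets, and label each edge by the number that is added along it.

On any unrefinable chain, an edge entering a copy of $D_k$ has label at least
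$k$, and an edge leaving it has label less than $k$. So no increasing chain
passes through a copy of $D_k$ in its interior. It follows that each interval
of $P$ has exactly one increasing chain, and that we have an $S_m$
EL-labelling. The poset has at most $m2^m$ elements and exactly $2^{m(m-1)}$
falling chains. Taking $m$ as large as possible with $m2^m\leq n$ completes the
proof.
\end{proof}

\begin{remark}
The lattice hypothesis in Theorem \ref{thm:falling} therefore cannot be
removed. Left modularity, on the other hand, may be unnecessary. Is
$\sum_d\beta_d(L)$ bounded by a fixed power of $c(L)$ in every lattice? This
would give a polynomial bound in the problem of Lov\'asz and Stanley. It would
also be good to know whether the restriction to longest chains in Theorem
\ref{thm:chains} can be lifted, at the cost of a larger constant.
\end{remark}

\section{Bases of matroids}

Let $L$ be the lattice of flats of a simple matroid of rank $d$. The
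\emph{bases} are the sets of $d$ atoms with join $\1$. Their number is at least
$|\mu(\0,\1)|$, and it can be much larger. In Example \ref{eg:subspaces} it has
order $q^{d(d-1)}$, so no exponent smaller than 4 works for all $d$ in the
following theorem, whatever function of $d$ is used as the constant.

\begin{theorem}\label{thm:bases}
A simple matroid of rank $d$ with $n$ flats has at most $e^{5d}n^4$ bases. In
particular, it has at most $n^{12}$ bases.
\end{theorem}

Let $(y_1,\ldots,y_d)$ be a uniformly random ordered basis, and put
$h=H(y_1)$. For $S\subseteq[d]$, write $y_S=(y_i)_{i\in S}$. In place of the
Markov property, we will use a theorem of N. Anari, S. Oveis Gharan and
C. Vinzant \cite[\S\S 4--5]{AOV}: if $p_e$ is the probability that a uniformly
random basis of a matroid contains $e$, then the logarithm of the number of
bases is at least $\sum_ep_e\log(1/p_e)$.

\begin{lemma}\label{lem:nearlyindep}
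For disjoint subsets $S$ and $T$ of $[d]$, we have
$H(y_S\mid y_T)\geq|S|h-d$.
\end{lemma}

\begin{proof}
The atom $y_1$ equals $e$ with probability $p_e/d$, and so
$dh=\sum_ep_e\log(1/p_e)+d\log d$. The theorem just quoted, together with
$d!\geq(d/e)^d$, gives
\[
H(y_1,\ldots,y_d)\geq dh-d\log d+\log d!\geq dh-d .
\]
The entries with indices outside $S$ have joint entropy at most $(d-|S|)h$.
Subtracting gives the result for $T=[d]\setminus S$, and hence for smaller $T$.
\end{proof}

Put $k=\lceil d/2\rceil$ and $r=d-k+1$, so that $k\leq r\leq d$. Define the
random flats
\[
w=y_{k+1}\vee\cdots\vee y_d\quad\mbox{and}\quad z=w\vee y_1,
\]
of ranks $r-1$ and $r$. The next lemma plays the role of Proposition
\ref{prop:steps}.

\begin{lemma}\label{lem:covers}
We have $H(z\mid w)\leq(\log n+d)/r+\log r$.
\end{lemma}

\begin{proof}
Let $R=\{1,k+1,\ldots,d\}$. Given $z$, the sequence $y_R$ is an ordered basis
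of $[\0,z]$ whose distribution is invariant under reordering. Its entries form
a triangular sequence of atoms, each with the conditional distribution of
$y_1$. The joins of all but one of its entries form a triangular sequence of
coatoms, each with the conditional distribution of $w$.

Lemma \ref{lem:coupling} now gives $A$ and $B$ such that $(A,z)$ is distributed
as $(y_1,z)$, $(B,z)$ is distributed as $(w,z)$, $A\vee B=z$, and
$I(A;B\mid z)\leq\log r$. Therefore
\[
H(z\mid w)=H(A\mid B)-H(A\mid B,z)\leq h-H(y_1\mid z)+\log r .
\]
On the other hand, Lemma \ref{lem:nearlyindep} gives
\[
\log n\geq H(z)=H(y_R)-H(y_R\mid z)\geq rh-d-rH(y_1\mid z).
\]
Combining the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bases}.]
Let $v=y_1\vee\cdots\vee y_k$. For $i\leq k$, the flats $v$ and $w\vee y_i$
have ranks $k$ and $d-k+1$, and their join is $\1$. By semimodularity their
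meet has rank at most 1, and so $y_i=v\wedge(w\vee y_i)$. Thus
$y_1,\ldots,y_k$ are determined by $v$ and the $k$ flats $w\vee y_i$. Lemmas
\ref{lem:nearlyindep} and \ref{lem:covers}, with $k\leq r\leq d$, now give
\[
kh-d\leq H(y_1,\ldots,y_k\mid w)\leq H(v)+kH(z\mid w)\leq2\log n+d+k\log d .
\]
Since $k\geq d/2$, it follows that $dh\leq4\log n+4d+d\log d$. The logarithm of
the number of bases is at most $dh-\log d!$, which is at most $4\log n+5d$.

For the last assertion, the subsets of a basis span $2^d$ distinct flats, so
$e^{5d}\leq2^{8d}\leq n^8$.
\end{proof}

\end{document}
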